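\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbf{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Con}{\operatorname{Con}}

\title[Smoothness of $C^1$-contact maps]{A short proof of the smoothness of
$C^1$-contact maps in rigid Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove by elementary calculus Lelmi's theorem that $C^1$-contact maps of
$C^\infty$-rigid Carnot groups are smooth. One identity for difference
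quotients takes the place of the theory of weak contact fields.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}

In \cite{OW} Ottazzi and Warhurst studied the Carnot groups whose smooth
contact maps depend locally on finitely many parameters, the
\emph{$C^\infty$-rigid} groups. They proved that a $C^2$-contact map $f$ of
such a group is smooth. Their argument transports the right invariant vector
fields by $f$. This produces contact fields of class $C^1$, which are smooth
because their mollifications stay in a finite dimensional space of smooth
fields. Thus $f$ relates two smooth frames, and so it is smooth. When $f$ is
only $C^1$ the transported fields are only continuous, and the contact field
equation has no classical meaning for them. Austin \cite{Austin} overcame this
difficulty for the flat $(2,3,5)$-distribution, and Lelmi \cite{Lelmi} did so
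in general.

\begin{theorem}[Lelmi]\label{main}
Every $C^1$-contact map of a $C^\infty$-rigid Carnot group is of class
$C^\infty$.
\end{theorem}

The purpose of this paper is to give a simpler proof. A transported field $Z$
is the velocity at $t=0$ of a $C^1$ family of contact maps $\phi_t$, obtained
by conjugating left translations by $f$. Although $Z$ is a priori only
continuous, the Euclidean difference quotients $Z_t=(\phi_t-\id)/t$ are $C^1$,
so they can be inserted in the contact field equation. The resulting error is
computed exactly in \eqref{key}, and it tends to zero locally uniformly. This is
enough to run the argument of the $C^2$ case.

The proof in \cite{Lelmi} instead defines weak contact fields by duality with
forms of codegree one and prescribed weight. It needs a smoothing calculus for
forms, an extension of the weak equation to continuous test forms, and the
commutation of $C^1$ pullbacks with the distributional exterior derivative.
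Identity \eqref{key} replaces all of these steps. We use no exterior calculus,
no weak derivatives and no integration by parts, and we do not assume the
$C^2$ theorem.

The remaining ingredients are not new. The overall scheme is that of
\cite{OW}, as it is in \cite{Austin,Lelmi}, and Austin traces its mollification
step back to \cite{CDKR}. Conjugated translations appear as a guiding
principle in the introduction of \cite{Austin}, where the proof then proceeds
through identities for the Pansu differential that are special to the group
at hand. Linearizing along such families is also the idea behind Liu's proof
\cite{Liu} of the Euclidean Liouville theorem.

Kleiner, M\"uller and Xie \cite{KMX} report that Lelmi's result extends to
Euclidean bi-Lipschitz maps. Our proof covers these as well, see Remark
\ref{lip}. Like Lelmi's, it uses the full differential of $f$, so it does not
address the regularity conjecture for quasiconformal maps stated in \cite{KMX}.

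\subsection*{Structure of the paper}
Sections \ref{prelim} and \ref{smoothing} fix the notation and recall the
standard properties of convolution. Section \ref{families} contains the key
identity and shows that, in a rigid group, the velocity of a $C^1$ family of
contact maps is smooth. Theorem \ref{main} is deduced in Section
\ref{rigidity}.

\section{Preliminaries}\label{prelim}

\subsection*{Carnot groups}
Let $G$ be a Carnot group of dimension $n$, with identity $e$ and stratified
Lie algebra $\g=\g_{-1}\oplus\dots\oplus\g_{-s}$. We regard the elements of
$\g$ also as left invariant vector fields, and fix a basis $X_1,\dots,X_n$.
Left translation by $x$ is written $\ell_x$, and
$\Hor_x=D\ell_x(e)\,\g_{-1}$ is the horizontal space at $x$.

We identify $G$ with $\R^n$ by exponential coordinates, so that maps into $G$
and vector fields are both $\R^n$-valued functions. Balls are open Euclidean
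balls. For a vector or matrix valued function $u$ we write
$\partial_Zu=Du\,Z$. In this notation $[X,Z]=\partial_XZ-\partial_ZX$.

\begin{definition}
Let $U\subset G$ be open and $1\le k\le\infty$. A \emph{$C^k$-contact map} is
a local $C^k$-diffeomorphism $f:U\to G$ with
$Df(x)\Hor_x\subset\Hor_{f(x)}$ for all $x\in U$. The group is
\emph{$C^\infty$-rigid} if the space $\Con^\infty(U)$ of smooth contact maps
on $U$ has finite dimension whenever $U$ is connected.
\end{definition}

\subsection*{The contact field equation}
By a \emph{contact field} we always mean a smooth vector field $Z$ whose local
flow consists of contact maps. As is classical, this happens exactly when
$[X,Z]$ is horizontal for every $X\in\g_{-1}$.

Let $\pi:\g\to\g/\g_{-1}$ be the projection, and define smooth matrix valued
functions on $G$ by
\begin{equation}
\theta(x)=(D\ell_x(e))^{-1}:\R^n\to\g,\qquad \omega(x)=\pi\,\theta(x).
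\end{equation}
Then $\ker\omega(x)=\Hor_x$. For a vector field $Z=\sum_i z^iX_i$, the
$\g$-valued function $z=\theta Z$ has components $z^i$. If $Z$ is $C^1$ and
$X\in\g$, then $[X,Z]=\sum_i(\partial_Xz^i)X_i+\sum_iz^i[X,X_i]$, and so
\begin{equation}\label{L}
\omega\,[X,Z]=L_Xz,\qquad\text{where}\quad L_Xz:=\pi(\partial_Xz+\ad_Xz).
\end{equation}
Hence a smooth field $Z$ is a contact field if and only if $L_Xz=0$ for all
$X\in\g_{-1}$.

\begin{remark}\label{finite}
Rigidity will be used only in its usual infinitesimal form (compare
\cite{OW,Lelmi}): \emph{if $G$ is $C^\infty$-rigid and $B'\Subset B$ are
balls, then the restrictions to $B'$ of the contact fields on $B$ form a finite
dimensional vector space.} To see this, let $Z_1,\dots,Z_k$ be contact fields
on $B$ with linearly independent restrictions. For small $c\in\R^k$, the
time-one flows of $\sum_ic_iZ_i$ form a smooth family in $\Con^\infty(B')$.
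Its differential at $c=0$ is the injective map $c\mapsto\sum_ic_iZ_i|_{B'}$,
so $k\le\dim\Con^\infty(B')$.
\end{remark}

\section{Smoothing}\label{smoothing}

Let $dy$ be the bi-invariant Haar measure of $G$. Choose nonnegative functions
$\rho_\epsilon\in C_c^\infty(G)$ of integral one, whose supports shrink to
$\{e\}$ as $\epsilon\to0$. Let $W\subset G$ be open, let $B\Subset W$ be a
ball, and let $\epsilon$ be so small that the compact set
$K=(\operatorname{supp}\rho_\epsilon)\cdot\overline B$ lies in $W$. For a
continuous vector valued function $u$ on $W$ put
\begin{equation}\label{conv}
u^\epsilon(x)=\int\rho_\epsilon(y)\,u(yx)\,dy
=\int_K\rho_\epsilon(yx^{-1})\,u(y)\,dy,\qquad x\in B.
\end{equation}

\begin{proposition}\label{moll}
This operation has the following properties.
\begin{enumerate}
\item $u^\epsilon$ is smooth, and $u^\epsilon\to u$ uniformly on $B$ as
$\epsilon\to0$.
\item If continuous functions $u_t$ converge to $u$ locally uniformly in $W$,
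then $u_t^\epsilon\to u^\epsilon$ in $C^1(B)$ for each fixed $\epsilon$.
\item If $u\in C^1(W,\g)$ and $X\in\g$, then
$L_X(u^\epsilon)=(L_Xu)^\epsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
Smoothness and (2) follow by differentiating the second integral in
\eqref{conv}, where all derivatives fall on $\rho_\epsilon$. The convergence in
(1) follows from the first integral and the uniform continuity of $u$ on
compact sets. For (3), differentiate the first integral: we have
$\partial_X(u\circ\ell_y)=(\partial_Xu)\circ\ell_y$ by left invariance, while
$\pi$ and $\ad_X$ are constant linear maps.
\end{proof}

\section{Families of contact maps}\label{families}

Throughout this section $W\subset G$ is open, and $(t,x)\mapsto\phi_t(x)$ is a
$C^1$ map $(-\tau,\tau)\times W\to G$ such that $\phi_0=\id$ and each $\phi_t$
is a contact map. Using the linear structure of $\R^n$, define vector fields on
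$W$ by
\begin{equation}
Z=\frac{\partial\phi_t}{\partial t}\Big|_{t=0},\qquad
Z_t=\frac{\phi_t-\id}{t}\quad(t\ne0).
\end{equation}
The \emph{velocity} $Z$ is continuous, and each $Z_t$ is of class $C^1$.

\subsection{Difference quotients}
The following lemma holds whether or not $G$ is rigid.

\begin{lemma}\label{quot}
Let $X\in\g_{-1}$. As $t\to0$ we have $Z_t\to Z$ and $\omega\,[X,Z_t]\to0$,
locally uniformly in $W$.
\end{lemma}

\begin{proof}
Both $\phi_t(x)$ and $\omega(\phi_t(x))$ are $C^1$ functions of $(t,x)$, and
$\phi_0=\id$. Hence, locally uniformly,
\begin{equation}\label{limits}
Z_t\to Z,\qquad
\frac{\omega\circ\phi_t-\omega}{t}\to\partial_Z\omega,\qquad
D\phi_t\to I.
\end{equation}
Since $X$ is horizontal, $\omega X=0$. Since $\phi_t$ is contact,
$(\omega\circ\phi_t)\,D\phi_t\,X=0$. These two relations give
\begin{equation}\label{key}
\begin{split}
\omega\,[X,Z_t]
&=\omega\,\frac{D\phi_t\,X-X}{t}-\omega\,DX\,Z_t\\
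&=-\frac{\omega\circ\phi_t-\omega}{t}\,D\phi_t\,X-\omega\,DX\,Z_t.
\end{split}
\end{equation}
By \eqref{limits}, the last line converges locally uniformly to
\[
-(\partial_Z\omega)X-\omega\,\partial_ZX=-\partial_Z(\omega X)=0.\qedhere
\]
\end{proof}

\subsection{Regularity of the velocity}

\begin{theorem}\label{velocity}
If $G$ is $C^\infty$-rigid, then $Z$ is smooth.
\end{theorem}

\begin{proof}
Take balls $B'\Subset B\Subset W$, and put $z=\theta Z$ and $z_t=\theta Z_t$.
Let $X\in\g_{-1}$. By Lemma \ref{quot} and \eqref{L}, $z_t\to z$ and
$L_Xz_t\to0$ locally uniformly in $W$. For each fixed small $\epsilon$, parts
(2) and (3) of Proposition \ref{moll} therefore give
\begin{equation}
L_X(z^\epsilon)=\lim_{t\to0}L_X(z_t^\epsilon)
=\lim_{t\to0}\,(L_Xz_t)^\epsilon=0\quad\text{on }B.
\end{equation}
So the smooth fields $\theta^{-1}z^\epsilon$ are contact fields on $B$, and by
part (1) they converge uniformly to $Z$. By Remark \ref{finite} their
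restrictions to $B'$ lie in one finite dimensional space of bounded smooth
fields. Such a space is closed under uniform convergence, so it contains
$Z|_{B'}$. As $B'\Subset W$ was arbitrary, $Z$ is smooth.
\end{proof}

\section{\texorpdfstring{$C^1$}{C1}-rigidity}\label{rigidity}

\begin{proof}[Proof of Theorem \ref{main}]
The statement is local, so we may suppose that $f:U\to V$ is a
$C^1$-diffeomorphism. The horizontal spaces all have the same dimension, so
$Df(x)\Hor_x=\Hor_{f(x)}$ and $f^{-1}$ is contact too. Left translations are
contact by the definition of $\Hor$. Thus, for a ball $W\Subset U$, an index
$1\le i\le n$ and small $|t|$, the maps
\begin{equation}\label{conj}
\phi_t(x)=f^{-1}\big(\exp(tX_i)\,f(x)\big),\qquad x\in W,
\end{equation}
form a family as in Section \ref{families}. By the chain rule its velocity is
$(Df)^{-1}(X_i^R\circ f)$, where $X_i^R$ is the right invariant field that
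agrees with $X_i$ at $e$.

Let $R$ be the smooth invertible matrix with columns $X_1^R,\dots,X_n^R$. By
Theorem \ref{velocity}, every column of the invertible matrix
$A=(Df)^{-1}(R\circ f)$ is smooth on $W$. Now
\begin{equation}\label{boot}
Df=(R\circ f)\,A^{-1}.
\end{equation}
If $f$ is $C^k$ on $W$, then so is the right hand side, and $f$ is $C^{k+1}$.
By induction $f$ is smooth.
\end{proof}

\begin{remark}\label{lip}
The same proof applies to a homeomorphism $f:U\to V$ that is locally
bi-Lipschitz for the Euclidean metric and satisfies
$Df(x)\Hor_x\subset\Hor_{f(x)}$ for a.e.\ $x$.

Indeed, $f$ and $f^{-1}$ preserve null sets and are differentiable a.e., so the
chain rule holds a.e. The maps \eqref{conj} are then uniformly Lipschitz and
contact a.e., they satisfy $|\phi_t-\id|\le C|t|$, and \eqref{L} and
\eqref{key} hold a.e.\ for the Lipschitz fields $Z_t$. The three quantities in
\eqref{limits} are uniformly bounded. The first two converge at every point $x$
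where $f$ is differentiable, because $f^{-1}$ is then differentiable at $f(x)$.
With $g_t=\exp(tX_i)$, the third is
\[
D\phi_t(x)=D(f^{-1})\big(g_tf(x)\big)\,D\ell_{g_t}(f(x))\,Df(x).
\]
It tends to $I$ in $L^1(W)$, by the substitution $y=f(x)$ and the continuity of
translations in $L^1$. Hence Lemma \ref{quot} holds with convergence in
$L^1(W)$.

Proposition \ref{moll} remains true for integrable functions, with $L^1$
convergence in place of uniform convergence and with $u$ Lipschitz in (3).
Finite dimensional subspaces of $L^1$ are closed, so the proof of Theorem
\ref{velocity} shows that $A$ agrees a.e.\ with a smooth matrix. This matrix is
invertible everywhere, since $|\det A|\ge c>0$ a.e.\ on $W$. By \eqref{boot}
the differential of the Lipschitz map $f|_W$ agrees a.e.\ with a continuous
matrix. So $f$ is $C^1$, and the induction applies as before.
\end{remark}

\end{document}
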